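\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[body={16cm,23cm},centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\dH}{\,\mathrm{d}\HH^1}

\title[A short proof of toughening by crack deflection]
{A short proof of toughening by crack deflection\\ in brittle composites with soft inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}
\small
\noindent{\bf Abstract.}
Barchiesi proved that the irreversibility of microscopic cracks raises the effective toughness of a periodic
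composite with soft inclusions from $1$ to $1/2+1/\sqrt2$. We give a short, self-contained proof, based on one
integration by parts and one slicing argument. It also gives a smaller error term and an explicit threshold for
the crack opening.
\end{minipage}
\end{center}
\bigskip

\section{Introduction}

\noindent
This note concerns a model of toughening introduced by Barchiesi \cite{Bar}. A brittle matrix contains soft
square inclusions, placed in a staggered pattern of period $\e$, and both phases have toughness one. When a
horizontal macroscopic crack has a small opening, the inclusions can be stretched at almost no cost. The
microscopic crack then runs diagonally from one inclusion to the next, along a zig-zag of length $1/\sqrt2$ per
unit width. When the opening is large, a straight crack of length one is optimal. The main theorem of \cite{Bar}
says that, if the second crack is required to contain the first, then its energy is at least $1/2+1/\sqrt2$, up
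to a small error.

The proof in \cite{Bar} determines \emph{where} the first crack lies. A bundle of polygonal fibers is used to show
that it concentrates in small trapezoids around the diagonals, and hence in certain vertical strips. The energy
of the second crack in the complementary strips is estimated by a reflection argument. This reduces the problem
to a variant of a theorem of Barchiesi, Lazzaroni and Zeppieri \cite[Theorem 2]{BLZ}, by which the homogenized
surface energy density equals one for large openings.

We look instead at how much the first crack is \emph{tilted}. Let $e$ be the vertical unit vector. The length of
a crack $S$ with normal $\nu$ splits as
\begin{equation*}
\HH^1(S)=\int_S|\nu\cdot e|\dH+\int_S\bigl(1-|\nu\cdot e|\bigr)\dH .
\end{equation*}
The first term counts the intersections of $S$ with vertical lines. We call the second one the \emph{excess}.
It cannot decrease when the crack grows, and for the zig-zag it equals $1/\sqrt2-1/2$. By testing against an
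explicit divergence-free field, we show that every almost optimal first crack has at least this excess, up to a
small error. By comparing vertical lines with a comb drawn in the matrix, we show that a large opening costs one
unit of energy in addition to the excess. The two contributions add up to $1/2+1/\sqrt2$.

No result of \cite{Bar} or \cite{BLZ} enters the proof, but several ideas are borrowed. The streamlines of our
field are a variant of the fibers of \cite{Bar}, where the body is also cut into thin vertical strips. Bounding a
cut from below by a flow is the easy half of the max-flow min-cut principle \cite{Str}; see \cite{ABD} for
calibrations in free-discontinuity problems. The choice of a good grid by averaging is a standard device, used for
instance in \cite{Bet}.

\section{Setting of the problem and proof of the estimates}

\noindent
Let $J:=(-1/2,1/2)$, $Q:=J\times J$ and $e:=(0,1)$. We write $|\cdot|$ for the Lebesgue measure of a set, $\#$ for
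its cardinality, and $\ell_m:=\{m\}\times J$ for the vertical sections of $Q$. The space $SBV^2(Q)$ consists of the
functions $u\in SBV(Q)$ whose approximate gradient $\nabla u$ is in $L^2$ and whose approximate discontinuity set
$S_u$ has finite length. We denote by $\nu_u$ the normal to $S_u$ and by $u^\pm$ the traces on $S_u$. At each point
of $Q\setminus S_u$ we identify $u$ with its approximate limit.

We use three standard facts about $u\in SBV^2(Q)$, all taken from \cite{AFP}.
\begin{itemize}
\item[(a)] \emph{Slicing} (Theorems 2.71, 3.107 and 3.108). Almost every vertical section $\ell_m$ meets $S_u$ in a
finite set, and $u$ is absolutely continuous on each component of $\ell_m\setminus S_u$, with derivative
$\nabla u\cdot e$. For every Borel set $B\subset Q$,
\begin{equation*}
\int_J\#(\ell_m\cap S_u\cap B)\dm=\int_{S_u\cap B}|\nu_u\cdot e|\dH .
\end{equation*}
The same holds for horizontal sections, with $(1,0)$ in place of $e$.
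\item[(b)] \emph{Chain rule} (Theorem 3.96). If $T\in C^1(\R)$ is Lipschitz, then $T(u)\in SBV(Q)$ and
\begin{equation*}
D\bigl(T(u)\bigr)=T'(u)\nabla u\dx+\bigl(T(u^+)-T(u^-)\bigr)\nu_u\,\HH^1|_{S_u}.
\end{equation*}
\item[(c)] \emph{Locality} (Proposition 2.85 and Theorem 3.78). If also $z\in SBV^2(Q)$, then $\nu_u=\pm\nu_z$
$\HH^1$-a.e.\ on $S_u\cap S_z$.
\end{itemize}

\medskip

In the model of \cite{Bar} the matrix occupies $\e P$, where
\begin{equation*}
P:=\R^2\setminus\Bigl(\bigl[-\tfrac18,\tfrac18\bigr]^2+\Lambda\Bigr),
\qquad
\Lambda:=\Z^2\cup\Bigl(\Z^2+\bigl(\tfrac12,\tfrac12\bigr)\Bigr).
\end{equation*}
The energy of $u\in SBV^2(Q)$ in a Borel set $B\subset Q$ is
\begin{equation*}
F_\e(u,B):=\int_{B\cap\e P}|\nabla u|^2\dx+\e\int_{B\setminus\e P}|\nabla u|^2\dx+\HH^1(S_u\cap B),
\end{equation*}
and $F_\e(u,Q):=+\infty$ for all other $u\in L^1(Q)$. Throughout, $1/\e$ is a positive integer and $(\e_k)$ is a
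sequence of such parameters tending to zero (in \cite{Bar} these integers are taken odd). The symbol $o(1)$ stands
for a quantity that vanishes as $k\to+\infty$.

An \emph{$\e$-column} is a set $\Sigma=I\times J\subset Q$ with $I=(\e i/2,\e(i+1)/2)$ and $i\in\Z$. The
$\e$-columns partition $Q$ up to finitely many segments. Since they have height one, the area of a union of columns
equals its total width.

\medskip

We begin with the estimate for the first crack. It rests on the following field.

\begin{lemma}\label{field}
For every $\mu\in(0,9/2)$ there is a smooth, bounded, divergence-free field $\sigma\colon\R^2\to\R^2$, supported in
$P\cap\{0<x_1<1/2\}$, such that
\begin{equation}\label{sigma}
\int_\R\sigma(x)\cdot e\dx_1=\frac\mu2
\qquad\text{and}\qquad
|\sigma(x)\cdot\nu|\le5\sqrt2-|\nu\cdot e|,
\end{equation}
the first for every $x_2$, the second for every $x$ and every unit vector $\nu$.
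\end{lemma}

\begin{proof}
Set $d:=\operatorname{dist}(x_2,\Z)$ and let $\psi(x)$ be the median of the three numbers
\begin{equation*}
6x_1-\tfrac34,\qquad 4x_1+5d-\tfrac98,\qquad 6x_1
\end{equation*}
(see Figure \ref{fig}). Then
\begin{equation*}
\psi\le0\ \text{ on }\{x_1\le0\}\cup\{x_1\le\tfrac18,\ d\le\tfrac18\},
\qquad
\psi\ge\tfrac94\ \text{ on }\{x_1\ge\tfrac12\}\cup\{x_1\ge\tfrac38,\ d\ge\tfrac38\},
\end{equation*}
because on each of these four sets two of the three numbers satisfy the stated inequality. The four sets cover the
complement of $P\cap\{0<x_1<1/2\}$.

Truncate $\psi$ at two levels $0<a<b<9/4$ with $b-a=\mu/2$. Since $\psi$ is Lipschitz, the truncation is constant
on a uniform neighborhood of each of the four sets. So is its mollification $\tilde\psi$, if the radius is small.
The field $\sigma:=(-\partial_2\tilde\psi,\partial_1\tilde\psi)$ is therefore divergence-free, has the required
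support, and has flux $b-a$ through every horizontal line. Its values lie in the convex hull of
\begin{equation*}
(0,0),\qquad(0,6),\qquad(5,4),\qquad(-5,4).
\end{equation*}
Each of these vectors $\xi$ satisfies $|\xi\pm e|^2\le50$. Hence
$|\sigma\cdot\nu|+|\nu\cdot e|=\max_\pm|(\sigma\pm e)\cdot\nu|\le5\sqrt2$.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.95]
\fill[gray!40] (0,0) rectangle (1,1);
\fill[gray!40] (3,3) rectangle (4,4);
\draw (0,0) rectangle (4,4);
\foreach \a in {0,0.5,1,1.5,2,2.5,3}
  {\draw[blue] ({1+\a},0)--({1+\a},{1+0.4*\a})--(\a,{1.8+0.4*\a})--(\a,4);}
\draw[red,thick] (1,1)--(3,3);
\begin{scope}[xshift=7cm]
\fill[gray!40] (0,0) rectangle (.25,.25);
\fill[gray!40] (0,1.75) rectangle (.25,2.25);
\fill[gray!40] (0,3.75) rectangle (.25,4);
\fill[gray!40] (.75,.75) rectangle (1,1.25);
\fill[gray!40] (.75,2.75) rectangle (1,3.25);
\draw (0,0)--(0,4) (1,0)--(1,4);
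\draw[blue,thick] (.55,0)--(.55,4);
\foreach \y in {0.5,1.5,2.5,3.5} {\draw[blue,thick] (0,\y)--(1,\y);}
\draw[red,dashed] (.12,0)--(.12,4);
\end{scope}
\end{tikzpicture}
\caption{Inclusions are gray. Left: level lines of $\psi$ in $[0,1/2]^2$ (blue) and a segment of the zig-zag (red).
Right: part of a column, with the comb $G$ (blue) and a section $\ell_m$ (dashed).}
\label{fig}
\end{figure}

The numbers are chosen so that $(\pm5,4)+e$ is normal to a segment of the zig-zag. Accordingly, the zig-zag gives
equality in the next estimate: $(5\sqrt2-1/\sqrt2)/\sqrt2=9/2$.

\begin{theorem}\label{small}
Let $w(x)=\hat w(x_2)$, where $\hat w\in SBV(J)$ has a jump at $\hat x_2\in J$. Let $w_k\to w$ in $L^1(Q)$ with
$\sup_kF_{\e_k}(w_k,Q)<+\infty$, and let $U_k$ be any union of $\e_k$-columns. Then
\begin{equation}\label{first}
\int_{S_{w_k}\cap U_k}\bigl(5\sqrt2-|\nu_{w_k}\cdot e|\bigr)\dH\ge\frac92\,|U_k|-o(1).
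\end{equation}
\end{theorem}

\begin{proof}
Fix $\mu$ and $\sigma$ as in Lemma \ref{field}. In each column $(\e_ki/2,\e_k(i+1)/2)\times J$ of $U_k$ set
$\sigma_k(x):=\sigma\bigl(x/\e_k-(i/2,i/2)\bigr)$, and set $\sigma_k:=0$ elsewhere. This field is smooth and
divergence-free, and its flux through each horizontal section is $\mu|U_k|$. It vanishes outside $\e_kP$, because
$P$ is invariant under translation by $(1/2,1/2)$.

Choose a Lipschitz function $T\in C^1(\R;[0,1])$ equal to $0$ near the left limit of $\hat w$ at $\hat x_2$ and to
$1$ near the right limit. For small $h>0$, the strip $B_h:=J\times(\hat x_2-h,\hat x_2+h)$ lies in $Q$, and in it
$T(w)=\chi_{\{x_2>\hat x_2\}}$. Take a smooth cut-off $\varphi=\varphi(x_2)$ with values in $[0,1]$, compactly
supported in $(\hat x_2-h,\hat x_2+h)$, with $\varphi(\hat x_2)=1$. Then $\varphi\sigma_k\in C_c^\infty(Q;\R^2)$, and
$\operatorname{div}(\varphi\sigma_k)=\varphi'\,\sigma_k\cdot e$ is bounded uniformly in $k$. Since $T(w_k)\to T(w)$
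in $L^1(Q)$, by (b) we get
\begin{equation*}\begin{split}
\mu|U_k|&=-\int_QT(w)\operatorname{div}(\varphi\sigma_k)\dx
=-\int_QT(w_k)\operatorname{div}(\varphi\sigma_k)\dx+o(1)\\
&\le\|T'\|_\infty\|\sigma\|_\infty\int_{B_h\cap\e_kP}|\nabla w_k|\dx
+\int_{S_{w_k}\cap U_k}|\sigma_k\cdot\nu_{w_k}|\dH+o(1).
\end{split}\end{equation*}
The bulk integral is at most $\bigl(2h\,F_{\e_k}(w_k,Q)\bigr)^{1/2}$. By \eqref{sigma}, the surface integral is at
most the left-hand side of \eqref{first}. Let $k\to+\infty$, then $h\to0$, and finally $\mu\to9/2$.
\end{proof}

\medskip

We turn to the second crack. To each vertical section we assign the energy
\begin{equation*}
E_\e(u,m):=\#(\ell_m\cap S_u)+\e\int_{\ell_m}|\nabla u|^2\dH .
\end{equation*}
On a single section, a large opening could be spread cheaply over many inclusions. The next lemma shows that the
surrounding matrix prevents this.

\begin{lemma}\label{comb}
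Let $u\in SBV^2(Q)$ and let $\Sigma=I\times J$ be an $\e$-column with $F_\e(u,\Sigma)\le\frac{11}2|\Sigma|$. Then,
for a.e.\ $m\in I$ such that $E_\e(u,m)<1$, the oscillation of $u$ on $\ell_m$ is at most $40$.
\end{lemma}

\begin{proof}
Write $I=(\e i/2,\e(i+1)/2)$. For $r,s\in(1/8,3/8)$, let $G$ be the comb formed by the vertical segment
$\{\e(i/2+r)\}\times J$ and the $2/\e$ horizontal teeth $I\times\{\e(j/2+s)\}$, $j\in\Z$, that lie in $Q$ (see
Figure \ref{fig}). It is a tree of length $2$, contained in $\e P$. Consider the quantity
\begin{equation*}
\#(G\cap S_u)+\int_G|\nabla u|^2\dH
\end{equation*}
and average it over $(r,s)$. By (a) and Fubini's theorem, the vertical segment contributes at most
$\frac4\e F_\e(u,\Sigma)\le11$ to the average, and so do the teeth taken together. We can thus fix $(r,s)$ such
that the quantity is at most $22$, the slicing property (a) holds on every segment of $G$, and no junction of $G$
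belongs to $S_u$. Indeed, the last two requirements exclude only a null set of pairs.

Then $G\setminus S_u$ has at most $23$ connected components. On each of them $u$ is continuous, and its oscillation
is bounded by the integral of $|\nabla u|$ over that component. Therefore
\begin{equation}\label{range}
u(G\setminus S_u)\text{ is a union of at most $23$ intervals, of total length at most $\sqrt{2\cdot22}$.}
\end{equation}

Now let $m\in I$ be such that (a) holds on $\ell_m$ and $E_\e(u,m)<1$. Then $\ell_m$ does not meet $S_u$, so $u$ is
absolutely continuous on it and $u(\ell_m)$ is an interval. Every $p\in\ell_m$ is within distance $\e/2$ of a point
$q\in\ell_m\cap G$, and
\begin{equation*}
|u(p)-u(q)|\le\Bigl(\frac\e2\int_{\ell_m}|\nabla u|^2\dH\Bigr)^{1/2}<\frac1{\sqrt2}.
\end{equation*}
Hence $u(\ell_m)$ is covered by the intervals in \eqref{range}, each enlarged by $1/\sqrt2$ on both sides. Its
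length is at most $\sqrt{44}+23\sqrt2<40$.
\end{proof}

\begin{theorem}\label{large}
Let $v:=t'\chi_{J\times(\hat x_2,1/2)}$ with $\hat x_2\in J$ and $t'>40$, and let $(v_k)\subset SBV^2(Q)$ converge
to $v$ in $L^1(Q)$. Let $U_k$ be the union of the $\e_k$-columns $\Sigma$ with
$F_{\e_k}(v_k,\Sigma)\le\frac{11}2|\Sigma|$. Then
\begin{equation}\label{second}
F_{\e_k}(v_k,Q)\ge\frac{11}2-\frac92\,|U_k|+\int_{S_{v_k}\cap U_k}\bigl(1-|\nu_{v_k}\cdot e|\bigr)\dH-o(1).
\end{equation}
\end{theorem}

\begin{proof}
Write $U_k=A_k\times J$ and set $N_k:=\{m\in A_k\colon E_{\e_k}(v_k,m)<1\}$. By Lemma \ref{comb}, for a.e.\
$m\in N_k$ and every $y\in(0,1/2-|\hat x_2|)$,
\begin{equation*}
|v_k(m,\hat x_2+y)-t'|+|v_k(m,\hat x_2-y)|\ge t'-40 .
\end{equation*}
Integration gives $(t'-40)(1/2-|\hat x_2|)\,|N_k|\le\|v_k-v\|_{L^1(Q)}$, so $|N_k|\to0$. By (a), and since
$\e_k\le1$,
\begin{equation*}
F_{\e_k}(v_k,U_k)-\int_{S_{v_k}\cap U_k}\bigl(1-|\nu_{v_k}\cdot e|\bigr)\dH
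\ge\int_{A_k}E_{\e_k}(v_k,m)\dm\ge|U_k|-|N_k| .
\end{equation*}
The other columns carry energy at least $\frac{11}2(1-|U_k|)$. Adding the two bounds gives \eqref{second}.
\end{proof}

\section{Conclusions}

\noindent
We now combine \eqref{first} and \eqref{second}. As in \cite{Bar}, suppose that $F_{\e_k}(\cdot,Q)$
$\Gamma$-converges in $L^1(Q)$ to a functional $F(\cdot,Q)$, and set $u_t:=t\chi_{J\times(0,1/2)}$. For $t>0$ and
$\delta\in(0,1)$ consider the problem
\begin{equation}\label{min}
\min\bigl\{F(w,Q)\colon w\in SBV^2(Q),\ w=0\text{ in }\{x_2<-\delta/2\},\ w=t\text{ in }\{x_2>\delta/2\}\bigr\}.
\end{equation}
A recovery sequence for $w$ is a sequence $w_k\to w$ in $L^1(Q)$ with $F_{\e_k}(w_k,Q)\to F(w,Q)$. The following
statement has the hypotheses of the Main Theorem of \cite{Bar}, which are met there by taking first $t$ and then
$\delta$ small. The conclusion in \cite{Bar} is the inequality between the first and the last term of
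\eqref{final}, for $t'$ large enough.

\begin{mtheorem}
Let $\varrho\in(0,1/7)$ and let $t>0$ satisfy $F(u_t,Q)<1/\sqrt2+4\varrho^2$. Let $w(x)=\hat w(x_2)$ be a solution
of \eqref{min} with $S_w=J\times\{\hat x_2\}$, and let $(w_k)$ be a recovery sequence for $w$. Let
$v:=t'\chi_{J\times(\hat x_2,1/2)}$ with $t'>40$, and let $(v_k)\subset SBV^2(Q)$ converge to $v$ in $L^1(Q)$. If
$S_{v_k}\supset S_{w_k}$ for every $k$, then
\begin{equation}\label{final}
\liminf_{k\to+\infty}F_{\e_k}(v_k,Q)
\ge\max\Bigl\{1,\ \frac12+\frac1{\sqrt2}-25\varrho^2\Bigr\}
\ge\frac12+\frac1{\sqrt2}+(3-4\sqrt2)\varrho .
\end{equation}
\end{mtheorem}

\begin{proof}
Since $u_t$ is a competitor in \eqref{min}, for large $k$ we have
\begin{equation}\label{length}
\HH^1(S_{w_k})\le F_{\e_k}(w_k,Q)\le\frac1{\sqrt2}+4\varrho^2 .
\end{equation}
Let $U_k$ be as in Theorem \ref{large}. As $|U_k|\le1$, estimate \eqref{second} already gives the lower bound $1$.
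Next, the inclusion $S_{v_k}\supset S_{w_k}$, fact (c) and Theorem \ref{small} give
\begin{equation*}\begin{split}
\int_{S_{v_k}\cap U_k}\bigl(1-|\nu_{v_k}\cdot e|\bigr)\dH
&\ge\int_{S_{w_k}\cap U_k}\bigl(1-|\nu_{w_k}\cdot e|\bigr)\dH\\
&\ge\frac92\,|U_k|-(5\sqrt2-1)\,\HH^1(S_{w_k})-o(1).
\end{split}\end{equation*}
When we insert this into \eqref{second}, the terms containing $|U_k|$ cancel:
\begin{equation}\label{tradeoff}
F_{\e_k}(v_k,Q)+(5\sqrt2-1)\,\HH^1(S_{w_k})\ge\frac{11}2-o(1).
\end{equation}
The first inequality in \eqref{final} now follows from \eqref{length}, because
$\frac{11}2-(5\sqrt2-1)/\sqrt2=\frac12+\frac1{\sqrt2}$ and $4(5\sqrt2-1)<25$.

For the second, note that $4\sqrt2-3>5/2$. If $\varrho\le1/10$, then $25\varrho^2\le\frac52\varrho$. If
$\varrho>1/10$, the last term of \eqref{final} is less than $\frac14+\frac1{\sqrt2}<1$.
\end{proof}

Minimality and $\Gamma$-convergence were used only to obtain \eqref{length}. Inequality \eqref{tradeoff} holds for
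any $(w_k)$ as in Theorem \ref{small} and any $(v_k)$ as in Theorem \ref{large} with $S_{v_k}\supset S_{w_k}$. In
mechanical terms, a first crack can be short only by being deflected, and the deflection is paid for when the crack
opens fully. The threshold $40$ is not optimized, but it does not depend on $\varrho$, whereas the threshold
obtained in \cite{Bar} does. Thus, for each fixed opening $t'>40$, the lower bound tends to $1/2+1/\sqrt2$ as
$\varrho\to0$.

\end{document}
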